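# A short proof of phase separation in the two-phase parabolic Signorini problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allen and Shi proved that the positive and negative phases in the two-phase parabolic Signorini problem never touch. We give a short proof based on one weighted energy estimate and one quadratic barrier. Apart from basic facts about Sobolev spaces, it quotes only the De Giorgi–Nash–Moser estimates for linear equations. It uses no monotonicity formula, no pointwise gradient bound, no classification of blow-ups, and no result on the one-phase Signorini problem.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded domain, and put $\Omega_T=\Omega\times(0,T)$ and $S=\partial\Omega\times(0,T)$. For $\lambda_\pm>0$, let $\mathcal B(s)=\lambda_+s^++\lambda_-s^-$. Its subdifferential is the monotone graph

$$\beta(s)=\{\lambda_+\}\ \ (s>0),\qquad \beta(0)=[-\lambda_-,\lambda_+],\qquad \beta(s)=\{-\lambda_-\}\ \ (s<0).$$

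The two-phase parabolic Signorini problem, a model of boundary temperature control [DL], is

$$u_t=\Delta u\ \text{ in }\Omega_T,\qquad -\partial_\nu u\in\beta(u)\ \text{ on }S.$$

As in [AS], a *solution* is a function $u\in H^1(\Omega_T)$ such that

$$\int_{\Omega_T}(u_t\varphi+\nabla u\cdot\nabla\varphi)+\int_S\big(\mathcal B(u+\varphi)-\mathcal B(u)\big)\ge0\quad\text{for all }\varphi\in L^2(0,T;H^1(\Omega)).\tag{1}$$

We impose no condition on the initial value. The free boundaries $\Gamma^\pm$ are the boundaries of $\{\pm u>0\}\cap S$ in the topology of $S$.

**Theorem.** *Let $\partial\Omega$ be of class $C^{1,1}$. Every solution is continuous up to $\partial\Omega\times(0,T]$ and satisfies*

$$\Gamma^+\cap\Gamma^-=\emptyset.$$

*More precisely, let $0<\tau<T$ and $\|u\|_{H^1(\Omega_T)}\le E$. Then the subsets $\{u>0\}$ and $\{u<0\}$ of $\partial\Omega\times[\tau,T]$ are at distance at least $d=d(\Omega,\lambda_\pm,\tau,T,E)>0$.*

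### Previous results

Allen and Shi [AS, Theorem 1.1] proved that $\Gamma^+\cap\Gamma^-=\emptyset$ for $C^2$ domains and $C^2$ initial data. They also deduced a uniform version. Their proof has four stages:

1. A Lipschitz estimate in $x$ and a $C^{1/2}$ estimate in $t$, obtained by penalization.
2. A nondegeneracy estimate, deduced from the Hölder gradient estimate of Arkhipova and Uraltseva for the one-phase problem [AU].
3. Two successive blow-ups. The limit is classified using Caffarelli's caloric version of the Alt–Caffarelli–Friedman monotonicity formula [C2] and its equality case, which rests on a result of Beckner, Kenig and Pipher.
4. A Tychonoff uniqueness argument, which carries the classification forward in time.

I know of no other proof of the parabolic theorem. For the stationary problem with flat boundary, separation was proved earlier by Allen, Lindgren and Petrosyan [ALP], using the Weiss and Alt–Caffarelli–Friedman formulas. Colombo and Figalli [CF, Appendix B] proved a stationary version with a nonzero obstacle.

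### What is new

The contribution is the proof, which uses none of the four stages above. The slightly weaker hypotheses are a by-product. The main observation is that separation at a boundary point $x_0$ follows directly from the finiteness of

$$\int |D^2u|^2\,|x-x_0|^{2-n}\,dx$$

on a single time slice. The argument runs as follows.

- The time derivative is bounded, so each time slice solves an elliptic problem (Lemma 1).
- The integral above is finite (Lemma 2).
- Hence on small balls $u$ is almost affine and its flux is almost constant. That constant cannot be close to both $\lambda_+$ and $-\lambda_-$, which gives a one-sided bound on $u$ (Lemma 3).
- A quadratic barrier turns this bound into the absence of one phase (Lemma 4).

The individual techniques are known, and each lemma is proved in full below. Bounding $u_t$ to reduce to an elliptic problem was done for the one-phase problem by Petrosyan and Zeller [PZ]. The $H^2$ estimate for monotone boundary conditions goes back to Brézis [B]. Weighting it by the fundamental solution is a device from the work of Frehse [F], Kinderlehrer [K] and Uraltseva on the Signorini problem; see [PSU, Chapter 9]. There it begins a longer argument for continuity of the gradient, which we do not need. Quadratic barriers are standard for thin obstacles [C1], and Lemma 4 plays the role of the nondegeneracy estimates in [ALP, AS].

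## 2. Setting

Write $B_R^+=B_R\cap\{x_n>0\}$ and $B_R'=B_R\cap\{x_n=0\}$.

### The flux

By (1) applied to $\pm\varphi$, the first integral in (1) is at most $\max(\lambda_+,\lambda_-)\|\varphi\|_{L^1(S)}$ in absolute value. It therefore equals $-\int_Sh\varphi$ for some $h\in L^\infty(S)$. Traces are dense in $L^1(S)$, so (1) gives

$$\int_S\big(\mathcal B(u+\varphi)-\mathcal B(u)-h\varphi\big)\ge0\quad\text{for all }\varphi\in L^1(S).$$

This means that $h\in\beta(u)$ almost everywhere.

### Flattening the boundary

Fix $x_0\in\partial\Omega$. After a rigid motion, $x_0=0$ and $\Omega$ is locally $\{x_n>\gamma(x')\}$, where $\gamma\in C^{1,1}$, $\gamma(0)=0$ and $\nabla\gamma(0)=0$. The dilation $u\mapsto u(Rx,R^2t)/R$ preserves the problem, so we may assume that

$$v(x,t)=u(x',x_n+\gamma(x'),t)$$

is defined for $x\in B_4^+$. This change of variables has Jacobian $1$. Define a symmetric matrix $A(x)$ and a function $\kappa(x)$ by

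$$A\xi\cdot\xi=|\xi'-\xi_n\nabla\gamma|^2+\xi_n^2,\qquad \kappa=\sqrt{1+|\nabla\gamma|^2}.$$

Both are Lipschitz, $A$ is uniformly elliptic, $A(0)=I$, and $\kappa\ge\kappa(0)=1$.

A *test function* in $B_R^+$ is a function $\varphi\in H^1(B_R^+)$ that vanishes near the sphere $\partial B_R$. For $z\in H^1(B_R^+)$, we write $Lz=f$ and $Nz=h$ if

$$\int_{B_R^+}(A\nabla z\cdot\nabla\varphi+f\varphi)+\int_{B_R'}\kappa h\varphi=0\quad\text{for all test functions }\varphi.\tag{2}$$

When $z\in H^2$, this says that $Lz=\operatorname{div}(A\nabla z)$ and $Nz=\kappa^{-1}e_n\cdot A\nabla z$. In this notation, for almost every $t$,

$$Lv=v_t\ \text{ in }B_4^+,\qquad Nv\in\beta(v)\ \text{ on }B_4'.\tag{3}$$

### Two linear estimates

The constants in the next two statements depend on $A$ only through its ellipticity bounds.

**(M) Local boundedness** ([M]; see also [L, Chapter VI]). Let $0\le W\in H^1(B_4^+\times(t_1,T))$. Suppose that $\int_{B_4^+}(W_t\varphi+A\nabla W\cdot\nabla\varphi)\le0$ for almost every $t$ and all smooth test functions $\varphi\ge0$. Then, for $t_1<t_2<T$,

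$$\|W\|_{L^\infty(B_3^+\times(t_2,T))}\le C\|W\|_{L^2(B_4^+\times(t_1,T))}.$$

**(H) Hölder continuity** ([GT, Theorem 8.24]). There is $\alpha\in(0,1)$ such that, if (2) holds with bounded $f$ and $h$, then for $R_1<R$,

$$\|z\|_{C^\alpha(\overline{B_{R_1}^+})}\le C\big(\|z\|_{L^2(B_R^+)}+\|f\|_\infty+\|\kappa h\|_\infty\big).$$

These are the usual interior estimates for bounded measurable coefficients, applied to the even reflections of $W$ and $z$. For (H), first rewrite (2) as $\int(A\nabla z-F)\cdot\nabla\varphi=0$, with the bounded field $F=\big(\kappa h(x')+\int_0^{x_n}f(x',s)\,ds\big)e_n$.

## 3. Reduction to time slices

Let $\mathcal K_M$ be the set of functions $z$ on $\overline{B_2^+}$ such that

$$\|z\|_{C^\alpha}\le M,\qquad\|z\|_{H^1}\le M,\qquad |Lz|\le M,\qquad Nz\in\beta(z).$$

This set is compact in $C(\overline{B_2^+})$. Indeed, any sequence in it has a subsequence $z_k$ that converges uniformly and weakly in $H^1$ to some $z$, while $Lz_k$ and $Nz_k$ converge weak-$*$ in $L^\infty$. The three bounds, identity (2) and the inequalities $-\lambda_-\le Nz_k\le\lambda_+$ pass to the limit. By uniform convergence, $Nz=\pm\lambda_\pm$ where $\pm z>0$.

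**Lemma 1.** *There is $M$, depending only on the chart and on $\lambda_\pm,\tau,T,E$, such that for all $t,t'\in[\tau,T]$,*

$$v(\cdot,t)\in\mathcal K_M,\qquad \|v(\cdot,t)-v(\cdot,t')\|_{L^\infty(B_2^+)}\le M|t-t'|.$$

*Proof.* For $0<s<\tau/2<t<T$, put

$$w=\frac{v(x,t)-v(x,t-s)}s,\qquad W=\sqrt{1+w^2}.$$

By (3) and the monotonicity of $\beta$, we have $Lw=w_t$ and $w\,Nw\ge0$. Test with $\varphi w/W$, where $\varphi\ge0$ is a smooth test function:

$$\int_{B_4^+}(W_t\varphi+A\nabla W\cdot\nabla\varphi)=-\int_{B_4^+}\varphi\,\frac{A\nabla w\cdot\nabla w}{W^3}-\int_{B_4'}\kappa\varphi\,\frac{w\,Nw}{W}\le0.$$

Since $\|w\|_{L^2}\le\|v_t\|_{L^2}$, estimate (M) bounds $w$ independently of $s$. Hence $|v_t|\le C$ in $B_3^+\times(\tau,T)$, which gives the second assertion.

Because $v\in H^1$, the map $t\mapsto v(\cdot,t)$ is continuous from $[0,T]$ to $L^2(B_4^+)$, with norm at most $CE$. For almost every $t\in(\tau,T)$, (3) and (H) now bound $v(\cdot,t)$ in $C^\alpha(\overline{B_2^+})$. Testing (3) with $\eta^2v$, for a cutoff $\eta\in C_c^\infty(B_3)$, and using $v\,Nv\ge0$ bounds it in $H^1(B_2^+)$. So $v(\cdot,t)\in\mathcal K_M$ for almost every $t\in(\tau,T)$. By compactness of $\mathcal K_M$, this holds for every $t\in[\tau,T]$. ∎

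## 4. The weighted energy estimate

**Lemma 2.** *If $z\in\mathcal K_M$, then $z\in H^2(B_R^+)$ for all $R<2$, and*

$$\int_{B_1^+}\Big(|D^2z|^2|x|^{2-n}+|\nabla z|^2|x|^{1-n}\Big)<\infty.$$

*Proof.* Constants in this proof may depend on $z$, and unmarked integrals are over $B_2^+$. Put $q=1+|\nabla z|$. Replacing $\varphi$ by $\varphi/\kappa$ in (2) gives

$$\int(a\nabla z\cdot\nabla\varphi+g\varphi)+\int_{B_2'}h\varphi=0,\qquad h\in\beta(z).$$

Here $a=A/\kappa$ is Lipschitz with $a(0)=I$, and $g=\kappa^{-1}Lz+A\nabla z\cdot\nabla(\kappa^{-1})$ satisfies $|g|\le Cq$.

*Step 1: tangential differences.* Fix $i<n$, and write $z_i=\partial_iz$ and $D_sz=(z(x+se_i)-z(x))/s$. For $0\le\psi\in C_c^\infty(B_2)$ and small $s$, take $\varphi=-D_{-s}(\psi D_sz)$. The boundary term becomes $\int_{B_2'}\psi\,D_sh\,D_sz$, which is nonnegative because $\beta$ is monotone. Therefore

$$\int D_s(a\nabla z)\cdot\nabla(\psi D_sz)\le\int g\,D_{-s}(\psi D_sz).\tag{4}$$

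First let $\psi=\eta^2$ for a cutoff $\eta$, and put $X=\|\eta\nabla D_sz\|_{L^2}$. Since $D_s(a\nabla z)=a(\cdot+se_i)\nabla D_sz+(D_sa)\nabla z$, ellipticity and Cauchy–Schwarz give $X^2\le C_\eta(1+X)$, uniformly in $s$. So $\nabla z_i\in L^2(B_R^+)$ for $R<2$. Solving $\operatorname{div}(a\nabla z)=g$ for $\partial_n^2z$, we obtain $z\in H^2(B_R^+)$ and

$$|D^2z|\le C\Big(q+\sum_{i<n}|\nabla z_i|\Big).\tag{5}$$

We may now let $s\to0$ in (4). Since $|\partial_i(a\nabla z)-\nabla z_i|\le C(q+|x||D^2z|)$, for radial $\psi$ this gives

$$\int\psi|\nabla z_i|^2-\frac12\int z_i^2\Delta\psi=\int\nabla z_i\cdot\nabla(\psi z_i)\le C\int\big(q+|x||D^2z|\big)\,|\nabla(\psi z_i)|.\tag{6}$$

The equality is an integration by parts, using $\partial_n\psi=0$ on $B_2'$.

*Step 2: the weight.* For $0<\delta<1$, let $\rho=(|x|^2+\delta^2)^{1/2}$. From now on, constants are independent of $\delta$. Consider the finite quantities

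$$J_k=\int_{B_1^+}|D^2z|^2\rho^{k-n}\quad(k=2,3),\qquad Y=\int_{B_1^+}q^2\rho^{1-n}.$$

In (6), take $\psi=\eta\rho^{2-n}$, where $0\le\eta\in C_c^\infty(B_2)$ is radial and equals $1$ on $B_1$. The region outside $B_1$ contributes at most a constant. In $B_1^+$ we have $|x|\le\rho\le\sqrt2$ and

$$\Delta\psi=-n(n-2)\delta^2\rho^{-n-2}\le0,\qquad |\nabla(\psi z_i)|\le n\rho^{1-n}\big(q+\rho|D^2z|\big).$$

Summing (6) over $i<n$ and using (5), we get

$$J_2\le C(1+Y+J_3).\tag{7}$$

The field $x\rho^{1-n}$ is tangent to $B_1'$ and has divergence at least $\rho^{1-n}$. The divergence theorem and $|\nabla q|\le|D^2z|$ give the Hardy inequality

$$Y\le\int_{B_1^+}q^2\operatorname{div}(x\rho^{1-n})\le C+2\int_{B_1^+}q\,|D^2z|\,\rho^{2-n}\le C+\tfrac12Y+2J_3.$$

Together with (7), this yields $J_2+Y\le C(1+J_3)$.

Finally, splitting $B_1^+$ into $\{\rho\le\varepsilon\}$ and $\{\rho>\varepsilon\}$ gives $J_3\le\varepsilon J_2+C_\varepsilon$. Choosing $\varepsilon$ small, we conclude that $J_2+Y\le C$. The lemma follows by monotone convergence as $\delta\to0$. ∎

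## 5. One of the phases is absent

Put

$$\mu=\frac{\lambda_+-\lambda_-}2,\qquad \lambda=\frac{\lambda_++\lambda_-}2,\qquad\theta=\frac{\lambda}{16n}.$$

Thus $\mu$ is the midpoint of $\beta(0)$, and $\lambda_+=\mu+\lambda$. For $z\in\mathcal K_M$ and $0<r\le1/4$, consider the two conditions

$$z<\mu x_n+\theta r\quad\text{on }\overline{B_r^+},\tag{8a}$$

$$z>\mu x_n-\theta r\quad\text{on }\overline{B_r^+}.\tag{8b}$$

They are exchanged by the symmetry $z\mapsto-z$, $\lambda_+\leftrightarrow\lambda_-$.

Define $z_r(x)=z(rx)/r$ on $B_4^+$. Let $L_r$ and $N_r$ be the operators with coefficients $A(rx)$ and $\kappa(rx)$. Then

$$|L_rz_r|\le Mr,\qquad N_rz_r\in\beta(z_r).\tag{9}$$

Since $A(0)=I$ and $\kappa(0)=1$, every polynomial $p$ satisfies

$$\|L_rp-\Delta p\|_{L^\infty(B_4^+)}+\|N_rp-\partial_np\|_{L^\infty(B_4')}\le Cr\|\nabla p\|_{C^1(B_4)}.\tag{10}$$

**Lemma 3.** *Let $z\in\mathcal K_M$. For every sufficiently small $r$, either (8a) or (8b) holds.*

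*Proof.* By Lemma 2, as $r\to0$,

$$\int_{B_4^+}|D^2z_r|^2=r^{2-n}\int_{B_{4r}^+}|D^2z|^2\to0,\qquad \int_{B_4^+}|\nabla z_r|^2=r^{-n}\int_{B_{4r}^+}|\nabla z|^2\le\frac Cr.$$

By Poincaré's inequality, applied twice, there are affine functions $\ell_r$ with

$$\|z_r-\ell_r\|_{H^2(B_4^+)}\to0,\qquad |\nabla\ell_r|\le Cr^{-1/2}.$$

Let $c_r=\partial_n\ell_r$. By (10), $L_r\ell_r\to0$ and $N_r\ell_r-c_r\to0$ in $L^\infty$. By the trace theorem, $N_r(z_r-\ell_r)\to0$ in $L^2(B_4')$. Hence

$$\|N_rz_r-c_r\|_{L^2(B_4')}\to0.\tag{11}$$

In particular $c_r$ stays bounded, by (9). So $L_r(z_r-\ell_r)$ and $N_r(z_r-\ell_r)$ are bounded in $L^\infty$, and (H) bounds $z_r-\ell_r$ in $C^\alpha(\overline{B_3^+})$. Since $z_r-\ell_r\to0$ in $L^2$, the Arzelà–Ascoli theorem gives

$$\varepsilon_r:=\max_{\overline{B_3^+}}|z_r-\ell_r|\to0.$$

Now let $r$ be so small that

$$2\varepsilon_r<\theta\qquad\text{and}\qquad\int_{B_4'}|N_rz_r-c_r|^2<\lambda^2|B_1'|.\tag{12}$$

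By symmetry, we may assume $c_r\le\mu$. We claim that $\ell_r\le\varepsilon_r$ on $\overline{B_1'}$.

Suppose instead that $\ell_r(y)>\varepsilon_r$ for some $y\in\overline{B_1'}$. As $\ell_r$ is affine, $\ell_r>\varepsilon_r$ on a half-space of $\{x_n=0\}$ whose boundary passes through $y$. This half-space contains an $(n-1)$-dimensional unit ball inside $B_3'$. On that ball $z_r>0$, so

$$N_rz_r-c_r=\lambda_+-c_r\ge\lambda.$$

This contradicts (12) and proves the claim.

Consequently, on $\overline{B_1^+}$,

$$z_r\le\ell_r(x',0)+c_rx_n+\varepsilon_r\le\mu x_n+2\varepsilon_r<\mu x_n+\theta,$$

which is (8a). ∎

**Lemma 4.** *There is $r_0>0$ such that, for all $z\in\mathcal K_M$ and $r\le r_0$, condition (8a) implies $z\le0$ on $B_{r/2}'$, and condition (8b) implies $z\ge0$ on $B_{r/2}'$.*

*Proof.* By symmetry, assume (8a). Fix $y\in B_{1/2}'$ and let

$$P(x)=\mu x_n+4\theta|x-y|^2+\frac\lambda2\,x_n(1-x_n).$$

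Then $\Delta P=-\lambda/2$, and on $B_1'$ we have $P\ge0$ and $\partial_nP=\lambda_+-\lambda/2$. By (9) and (10), there is $r_0$, independent of $z$ and $y$, such that for $r\le r_0$,

$$L_rP\le L_rz_r\ \text{ in }B_1^+,\qquad N_rP\le\lambda_+\ \text{ on }B_1'.$$

On $\partial B_1\cap\{x_n\ge0\}$ we have $|x-y|\ge1/2$, so $P\ge\mu x_n+\theta>z_r$. Thus $\varphi=(z_r-P)^+$ is a test function in $B_1^+$. At points of $B_1'$ where $\varphi>0$, we have $z_r>0$, and so $N_rz_r=\lambda_+\ge N_rP$. Therefore

$$\int_{B_1^+}A(rx)\nabla\varphi\cdot\nabla\varphi=-\int_{B_1^+}\varphi\,L_r(z_r-P)-\int_{B_1'}\kappa(rx)\,\varphi\,N_r(z_r-P)\le0.$$

Hence $\varphi\equiv0$, and $z_r(y)\le P(y)=0$. ∎

## 6. Proof of the Theorem

Continuity follows from Lemma 1, since $x_0$ and $\tau$ are arbitrary.

Suppose that no $d>0$ has the stated property. Then there are solutions $u_k$ with $\|u_k\|_{H^1(\Omega_T)}\le E$, and points $(x_k^\pm,t_k^\pm)\in\partial\Omega\times[\tau,T]$ with a common limit $(x_0,t_0)$, such that

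$$u_k(x_k^+,t_k^+)>0>u_k(x_k^-,t_k^-).$$

Flatten the boundary at $x_0$, and let $z_k^\pm$ be the slices of the flattened $u_k$ at the times $t_k^\pm$. By Lemma 1, they all lie in one set $\mathcal K_M$, and $\|z_k^+-z_k^-\|_\infty\to0$. Along a subsequence, both therefore converge uniformly to the same $z\in\mathcal K_M$.

By Lemma 3, $z$ satisfies (8a) or (8b) for some $r\le r_0$. This is a strict inequality on a compact set, so $z_k^\pm$ satisfy it too for large $k$. By Lemma 4, either $z_k^+\le0$ on $B_{r/2}'$ or $z_k^-\ge0$ on $B_{r/2}'$. Since $x_k^\pm\to x_0$, both alternatives contradict the choice of the points. So $d$ exists.

Finally, a point $(x_0,t_0)\in\Gamma^+\cap\Gamma^-$ would lie in the closures of both $\{u>0\}$ and $\{u<0\}$ in $\partial\Omega\times[t_0/2,T]$. These sets are at positive distance, so $\Gamma^+\cap\Gamma^-=\emptyset$. ∎

## References

[ALP] M. Allen, E. Lindgren, A. Petrosyan, *The two-phase fractional obstacle problem*, SIAM J. Math. Anal. 47 (2015); arXiv:1212.1492.

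[AS] M. Allen, W. Shi, *The two-phase parabolic Signorini problem*, Indiana Univ. Math. J. 65 (2016); arXiv:1304.0424.

[AU] A. Arkhipova, N. Uraltseva, *Sharp estimates for solutions of a parabolic Signorini problem*, Math. Nachr. 177 (1996), 11–29.

[B] H. Brézis, *Problèmes unilatéraux*, J. Math. Pures Appl. 51 (1972), 1–168.

[C1] L. Caffarelli, *Further regularity for the Signorini problem*, Comm. Partial Differential Equations 4 (1979), 1067–1075.

[C2] L. Caffarelli, *A monotonicity formula for heat functions in disjoint domains*, in Boundary Value Problems for Partial Differential Equations and Applications, Masson, 1993, 53–60.

[CF] G. Colombo, A. Figalli, *Generic regularity of equilibrium measures for the logarithmic potential with external fields*, arXiv:2412.15825.

[DL] G. Duvaut, J.-L. Lions, *Inequalities in Mechanics and Physics*, Springer, 1976.

[F] J. Frehse, *On Signorini's problem and variational problems with thin obstacles*, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 4 (1977), 343–362.

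[GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[K] D. Kinderlehrer, *The smoothness of the solution of the boundary obstacle problem*, J. Math. Pures Appl. 60 (1981), 193–212.

[L] G. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific, 1996.

[M] J. Moser, *A Harnack inequality for parabolic differential equations*, Comm. Pure Appl. Math. 17 (1964), 101–134.

[PSU] A. Petrosyan, H. Shahgholian, N. Uraltseva, *Regularity of Free Boundaries in Obstacle-Type Problems*, American Mathematical Society, 2012.

[PZ] A. Petrosyan, A. Zeller, *Boundedness and continuity of the time derivative in the parabolic Signorini problem*, Math. Res. Lett. 26 (2019); arXiv:1512.09173.
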